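\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{\rightsquigarrow}
\newcommand{\Sw}{\'Swi\c{a}tek}

\begin{document}

\title{Invariant Densities and Limit Drift\\ for Feigenbaum Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin and \Sw\ showed that the absolutely continuous invariant measures of
Feigenbaum towers converge, together with their drifts, as the order of the
critical point tends to infinity. We give a short proof, based on Koebe's
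theorem and one explicit logarithmic potential. It also corrects the
statement in two places. The limit drift exceeds their principal value
integral by an explicit positive term, and the densities fail to be analytic
on part of the real axis.
\end{abstract}

\section{Introduction}

For every even $\ell\geq2$, the Feigenbaum--Coullet--Tresser equation
\begin{equation}\label{feig}
\tau H^2(x)=H(\tau x)
\end{equation}
has a unique solution $(H_\ell,\tau_\ell)$ of the form $H_\ell=E_\ell^{\,\ell}$,
where $E_\ell$ is a decreasing analytic diffeomorphism on $[0,1]$ with
$E_\ell(0)=1$ and a zero $x_{0,\ell}\in(0,1)$. The map $E_\ell$ continues
univalently to a domain $\Omega_\ell$ whose image is a slit plane. As
$\ell\to\infty$ one obtains a limit
$(H_\infty,\tau_\infty,\Omega_\infty,x_{0,\infty})$ with a flat critical
point \cite{EW,LS1}. The map $G_\ell(z)=H_\ell(z/\tau_\ell)$ fixes
$x_{0,\ell}$, and in the limit this fixed point is parabolic:
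\begin{equation}\label{par}
G_\infty^2(z)=z-a(z-x_{0,\infty})^3+\cdots,\qquad a>0 .
\end{equation}

Up to a null set, $A_\ell=\Omega_\ell\setminus\tau_\ell^{-1}\overline{\Omega}_\ell$
is a fundamental domain for multiplication by $\tau_\ell$. On
$\tau_\ell^{-n}A_\ell$ define the level by $\hat m=n$ and the \emph{tower map}
(cf.\ \cite{McM}) by $\hat T_\ell(z)=\tau_\ell^{-n}H_\ell(\tau_\ell^nz)$. The
tower map induces $T_\ell=\tau_\ell^{\hat m\circ H_\ell}H_\ell:A_\ell\to A_\ell$.
Put
\[ V_\ell=\CC\setminus\bigl((-\infty,\tau_\ell^{-1}]\cup[1,\infty)\bigr). \]
This domain contains $x_{0,\ell}$.

\begin{theo}\label{m1}
For each $\ell\in\{2,4,\dots,\infty\}$ there is exactly one absolutely
continuous probability measure $\mu_\ell$ on $A_\ell$ whose
$\tau_\ell$-invariant extension $\hat\mu_\ell$ to $\CC$ is preserved by
$\hat T_\ell$. It is invariant and ergodic for $T_\ell$. Its density is the
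restriction of a positive real-analytic function
$\rho_\ell(z)=F_\ell(z,\bar z)$ on $V_\ell$, with $F_\ell$ holomorphic on
$V_\ell\times V_\ell$.
\end{theo}

For finite $\ell$ the \emph{drift} is
$\vartheta(\ell)=\int\hat m\circ H_\ell\,d\mu_\ell$. By Birkhoff's theorem it
is the almost sure limit of $\hat m(\hat T_\ell^Nz)/N$. Its sign decides
whether the Julia set of $H_\ell$ has positive area, see \cite{LS}.

\begin{theo}\label{m2}
Let $\ell\to\infty$.

(1) The densities of $\mu_\ell$ converge to that of $\mu_\infty$ in
$L^1(\CC)$. Moreover $F_\ell\to F_\infty$ locally uniformly on
$V_\infty\times V_\infty$. In particular, the convergence is analytic on a
fixed disk about $x_{0,\infty}$.

(2) The drifts have a finite limit, equal to
\begin{equation}\label{drift}
-\frac1{\log\tau_\infty}\lim_{r\to0}
\int_{A_\infty\setminus D(x_{0,\infty},r)}
\log\frac{|H_\infty(z)|}{|z|}\,d\mu_\infty(z)
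\;+\;\frac{\pi}{a}\,\rho_\infty(x_{0,\infty}).
\end{equation}
\end{theo}

\paragraph{Two corrections.}
These are Theorems 1 and 2 of Levin and \Sw\ \cite{LS}, changed in two places
where the statements given there are false.

First, the formula in \cite{LS} lacks the last term of (\ref{drift}), which
is strictly positive. The term comes from a neighborhood of $x_{0,\ell}$ of
size about $\ell^{-1/2}$. Section~\ref{sdrift} computes it and indicates where
it was lost.

Second, \cite{LS} asserts analyticity of the density on all of $A_\ell$. The
set $A_\ell\setminus V_\ell$ lies in $\RR$ and contains $1$, and
Proposition~\ref{sharp} shows that analyticity fails at each of its points.
Thus Theorem~\ref{m1} gives the exact domain of analyticity in $A_\ell$.

\paragraph{Earlier work and method.}
The drift goes back to \cite{BKNS}. Its limit was studied for critical circle
covers in \cite{LS4}, and the limit tower itself in \cite{LS3}. For $\ell=2$
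the Julia set has zero area \cite{DS}.

The proof in \cite{LS} goes through Poincar\'e series estimates in a
generalized Fatou coordinate, three successive inducings, compact transfer
operators, and a boundary integral over $\partial\Omega_\ell$. We need none of
these steps. We compare $\log|H_\ell|$ with a potential having three point
charges. That comparison gives all the near-parabolic estimates and reduces the
singular part of the drift to the integral of $\log|1-\xi/z|$ over a disk. The
densities are built for $T_\ell$ itself, by a normal family argument.

Several ideas are borrowed. Continuing branches across three real intervals,
isolating the post-singular and parabolic branches, complexifying the density,
and comparing $\log H_\ell$ with another solution of Abel's equation all come
from \cite{LS}. The logarithmic form of the drift is from \cite{LS4}, which
also has an analogue of the identity (\ref{three}). The anticonformal map
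$\chi$ is taken from \cite{EL,L}. The form integrated in Lemma~\ref{moments}
is Buff's, and Lemma~\ref{abel} is a version of its almost invariance, see
\cite{PZ} and also \cite{BE}. No result proved in \cite{LS} is used. Apart from
classical theorems, we rely only on the older Facts~\ref{f1}--\ref{f3}.

\section{The Feigenbaum Function}

\paragraph{Conventions.}
We usually drop the index $\ell$, which may be $\infty$. Constants $C$ do not
depend on $\ell$. Sets $K_\ell$ \emph{stay away from} sets $S_\ell$ if the
$K_\ell$ are uniformly bounded and $\inf_\ell\dist(K_\ell,S_\ell)>0$. We write
$|S|$ for area, $\HH$ for the upper half-plane and $b=\log\tau$. Juxtaposition
of maps is composition, and $\tau$ also denotes $z\mapsto\tau z$. For an open
interval $I$ let $\CC_I=(\CC\setminus\RR)\cup I$. Finally,
\[ I_-=(-\infty,0),\qquad I_j=(\tau^{j-1},\tau^j)\quad(j\in\ZZ), \]
so that $V=\CC_{I_0}$.

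\subsection{Known properties.}

\begin{fact}[\cite{EL,E}, see also {\cite[\S2.1]{L}}]\label{f1}
Let $\ell<\infty$ and $J=(-\tau^{1/\ell},\tau^{2/\ell})$. Then $E^{-1}$ extends
to a univalent map of $\CC_J$ onto $\Omega$, real and decreasing on $J$. Also
$|\partial\Omega|=0$ and $H(1)=\tau^{-1}<x_0<1$.
\end{fact}

Put $\psi_\pm(w)=E^{-1}(\mp e^{w/\ell})$. These maps are univalent on the strip
$|\Im w|<\ell\pi$, slit along $[b,\infty)$ for $\psi_+$ and along
$[2b,\infty)$ for $\psi_-$. They satisfy $H\psi_\pm=\exp$.

\begin{fact}[\cite{LS1,LS2}, see also {\cite[\S2.1]{LS3}}]\label{f2}
As $\ell\to\infty$, the numbers $\tau$ and $x_0$ converge, and in the limit
$\tau^{-1}<x_0<1$. The maps $\psi_+$ and $\psi_-$ converge locally uniformly to
univalent maps of $\CC\setminus[b,\infty)$ and $\CC\setminus[2b,\infty)$. These
have disjoint images with union $\Omega_\infty$, satisfy
$H_\infty\psi_\pm=\exp$, and tend to $x_0$ as $w\to-\infty$ along $\RR$. Also
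$|\partial\Omega_\infty|=0$, and (\ref{feig}) and (\ref{par}) hold.
\end{fact}

By Hurwitz's theorem, each compact subset of $\Omega_\infty$ lies in
$\Omega_\ell$ for large $\ell$, and $H_\ell\to H_\infty$ on it. In particular
$\tau\Omega$ contains a fixed neighborhood of $[0,1]$, on which
$G_\ell\to G_\infty$.

The map $G$ is a decreasing self-map of $[0,1]$, and (\ref{feig}) says that
$HG=\tau^{-1}H$. Hence
\begin{equation}\label{conj}
G\psi_\pm(w+b)=\psi_\mp(w),\qquad
\psi_\pm(w+b)=\tau\psi_-\bigl(\log\psi_\mp(w)\bigr),
\end{equation}
first for real $w\ll0$ and then by analytic continuation.

\subsection{Inverse branches and their continuations.}

Let $U=\Omega\cap\HH$. For $z\in\HH$ put $\lambda_k(z)=\log z+ik\pi$ if $k$ is
even, and $\lambda_k(z)=\overline{\log z}+i(k+1)\pi$ if $k$ is odd. Define
\[ v_k=\psi_+\lambda_k,\qquad u_k=\overline{\psi_-\lambda_k}
\qquad(0\leq k<\ell/2). \]
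These are conformal or anticonformal maps of $\HH$ onto the different
components of $U\setminus H^{-1}(\RR)$, and they invert $H$ up to complex
conjugation. We call them \emph{inner} if $k\geq1$, and we write
\[ u=u_0,\qquad v=v_0,\qquad \chi=\tau u,\qquad g=\chi^2 . \]
By (\ref{conj}),
\begin{equation}\label{rel}
\chi u=v\tau,\qquad \chi v=u\tau,\qquad \chi(U)=U,\qquad
|H\chi|=\tau|H|\ \text{ on }U .
\end{equation}

Say that a map $h$ of $\HH$ \emph{extends across} $I$ if it continues to a
conformal or anticonformal injection of $\CC_I$. Write $h:I\ext I'$ if the
image lies in $\CC_{I'}$, and $h:I\ext\HH$ if it lies in $\HH$.

The map $u$ extends across $(0,\tau^2)$, where it is real and decreasing, with
$u(0+)=x_0$ and $u(1)=0$. The map $v$ extends across $(0,\tau)$, where it
increases from $x_0$ to $\tau x_0$, with $v(\tau^{-1})=1$. So $g$ extends
across $(0,1)$, and it inverts $G^2$ near $x_0$. Continuing $\lambda_k$ into an
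adjacent strip gives the following reflection property.
\begin{itemize}
\item[(R)] All $u_k,v_k:I_-\ext\HH$, and the inner ones also satisfy
$(0,\infty)\ext\HH$. In both cases, precomposition with $z\mapsto\bar z$
permutes the continued maps, exchanging those with adjacent images.
\end{itemize}

\begin{fact}[\cite{EL,E}, see also {\cite[\S2.1]{L}}]\label{f3}
For $\ell<\infty$, the map $\chi$ has an attracting fixed point $x_+\in\HH$,
which attracts all of $\HH$.
\end{fact}

For $\ell=\infty$ put $x_+=x_0$. By (\ref{par}), $g$ then has an attracting
petal in $\HH$, so $g^n\to x_+$ on $\HH$ by normality. Likewise
$G^{2n}\to x_0$ on $\Omega$, since this holds on $\Omega\cap\RR$.

\section{Dynamics near the almost parabolic point}

\subsection{A logarithmic potential.}

In this subsection $\ell$ is large and finite. By (\ref{par}), $g$ has three
fixed points near $x_{0,\infty}$, and they tend to it as $\ell\to\infty$. Since
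$Hg=\tau^2H$, the only real one is $x_0$, with multiplier $\tau^{2/\ell}$. The
others are therefore $x_+$ and $x_-=\bar x_+$, with multiplier
$|\chi'(x_+)|^2\in(0,1)$. With $x$ running over these three points, define
\[ L(z)=\sum_xc_x\log|z-x|,\qquad c_x=\frac2{\log g'(x)},\qquad
P(z)=\prod_x(z-x). \]
Write $\zeta=z-x_0$, $\xi=x_+-x_0$, $c=c_{x_+}$ and $s=\sum c_x$. Then
\begin{equation}\label{Lform}
L=s\log|\zeta|+c\log\bigl|(1-\xi/\zeta)(1-\bar\xi/\zeta)\bigr| .
\end{equation}

\begin{lem}\label{moments}
As $\ell\to\infty$, the numbers $s$ and $c\,\Re\xi$ stay bounded, and
$c|\xi|^2\to-1/a$.
\end{lem}
\begin{proof}
Integrating over a small fixed circle about $x_{0,\infty}$, we get
\[ \sum_xc_x(x-x_0)^j=\frac1{\pi i}\oint
\frac{g'(z)-1}{\log g'(z)}\,\frac{\zeta^j\,dz}{g(z)-z}. \]
The integrals converge as $\ell\to\infty$, and for $j=2$ the limit is $2/a$.
For $j=0,1,2$ the sums equal $s$, $2c\,\Re\xi$ and $4c(\Re\xi)^2-2c|\xi|^2$.
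Finally, $\xi\to0$.
\end{proof}

The product in (\ref{Lform}) equals $1-2\Re\xi/\zeta+|\xi|^2/\zeta^2$. So, on
any fixed bounded set,
\begin{equation}\label{Lbound}
|L|\leq\begin{cases}
C|\zeta|^{-2}&\text{if }|\zeta|\geq2|\xi|,\\[2pt]
C|\xi|^{-2}\bigl(1+\bigl|\log|P/\xi^3|\bigr|\bigr)&\text{if }|\zeta|\leq2|\xi|.
\end{cases}
\end{equation}
In both regions this gives $(1+|L|)^3|P|^2\leq C$.

\begin{lem}\label{abel}
There is a disk $D$ about $x_{0,\infty}$ on which, for large finite $\ell$,
\[ |L(gz)-L(z)-2|+|gz-z|\leq C|P(z)|\leq
\min\bigl\{1,\;C'(1+|L(z)|)^{-3/2}\bigr\}. \]
\end{lem}
\begin{proof}
On a small fixed disk where $|g'-1|<1/2$, the function
\[ e(z)=\sum_xc_x\log\frac{g(z)-x}{z-x} \]
is holomorphic, and it equals $2$ at each of the three fixed points. Its real
part $Lg-L$ is uniformly bounded on the boundary circle, by (\ref{Lbound}).
The Borel--Carath\'eodory inequality then bounds $e$ on a smaller disk. There
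the maximum principle bounds $(e-2)/P$ and $(g(z)-z)/P$. Shrink the disk once
more to get $C|P|\leq1$.
\end{proof}

\subsection{Estimates along orbits.}

From now on, statements involving $L$ refer to large finite $\ell$, and all
other statements to every $\ell$. Let
$R=\{z\in\overline\HH:\tau^{-1}\leq|z|\leq\tau\}$ and
\[ Q_n=u(\tau^nR)\ \text{ for even }n,\qquad
Q_n=v(\tau^nR)\ \text{ for odd }n . \]
For $n\leq0$ these are compact subsets of $\Omega$, and $G^2Q_n=Q_{n-2}$. For
$n>0$ they involve boundary values, which Lemma~\ref{Q} will supply.

\begin{prop}\label{orbits}
Let $\gamma=g$, $\epsilon=1$, and let $K\subset\HH$ stay away from $\RR$; or
let $\gamma=G^2$, $\epsilon=-1$ and $K=Q_0\cup Q_{-1}$. Then for $z\in K$ and
$n\geq0$,
\[ |\gamma^{n+1}z-\gamma^nz|+|(\gamma^n)'(z)|\leq C(1+n)^{-3/2},\qquad
|L(\gamma^nz)-2\epsilon n|\leq C . \]
\end{prop}
\begin{proof}
First let $\ell$ be large and finite. We may replace $K$ by a fixed compact
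subset of $\HH$, respectively of $\Omega_\infty$. Choose a disk $D'\subset D$
about $x_{0,\infty}$ with $\gamma D'\subset D$, and a bound $M$ for $|L|$ on
$D\setminus D'$. By Lemma~\ref{abel}, $\epsilon L$ grows by at least $1$ at each
step of an orbit in $D$. Hence $\{z\in D:\epsilon L>M\}$, which lies in $D'$, is
mapped into itself by $\gamma$.

Choose $n_0$ with $\gamma_\infty^nK\subset D$ for all $n\geq n_0$. The sets
$\gamma^nK$, $n\leq n_0$, stay away from $x_0$, so $|L|\leq M'$ on them. Fix
$n_1>n_0+M+M'$. For large $\ell$ we have $\gamma^nK\subset D$ when
$n_0\leq n\leq n_1$, so $\epsilon L>M$ on $\gamma^{n_1}K$.

Thus the orbits remain in $D$ from time $n_0$ on, and
$\epsilon L(\gamma^nz)\geq n-C$. Lemma~\ref{abel} now bounds the $n$-th step, and
the error in the $n$-th increment of $L$, by $C(1+n)^{-3/2}$. These errors are
summable, which gives the estimate of $L$. The map $\gamma^n$ is univalent on
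$\HH$, respectively on $\Omega$, and this domain contains a disk of fixed radius
about $z$ that omits $\gamma z$. So Koebe's quarter theorem gives
$|(\gamma^n)'(z)|\leq C|\gamma^{n+1}z-\gamma^nz|$.

The first estimate passes to the limit $\ell=\infty$. For each of the finitely
many remaining $\ell$ it holds because the orbits converge to an attracting
fixed point.
\end{proof}

\begin{lem}\label{Q}
The maps $u$ and $v$ are continuous on $\overline\HH$. For $n\in\ZZ$ we have
$|Q_n|\leq C(1+|n|)^{-3}$ and $|L-n|\leq C$ on $Q_n$. For $n\geq1$ we have
$Q_{-n}\subset D(x_0,Cn^{-1/2})$. The set $U$ stays away from $[\tau,\infty)$.
\end{lem}
\begin{proof}
The claims about $Q_n$ with $n\leq0$ follow from Proposition~\ref{orbits}. They
show that $u$ is continuous at $0$, uniformly in $\ell$. So $\chi$ is a
continuous self-map of $\overline\HH\setminus[\tau^2,\infty)$, and
$\chi_\ell\to\chi_\infty$ locally uniformly there. Now (\ref{rel}) extends $u$
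and $v$ to $\overline\HH$, with $Q_n=\chi^nQ_0$ for $n>0$. Each $Q_n$ stays
away from $x_0$, because $x_0$ is its own only preimage under $\chi$.

Since $u<0$ on $(1,\tau^2]$ and $u\tau^2=gu$, the map $u$ sends
$(\tau^2,\infty)$ into $\HH$. Thus $Q_4\cup Q_5$ stays away from $\RR$.
Proposition~\ref{orbits} gives the claims for $n>0$, and also
$Q_n\subset D(x_+,Cn^{-1/2})$.

Consequently $u$ is continuous on $\overline\HH\cup\{\infty\}$, with
$u(\infty)=x_+$, and $u_\ell\to u_\infty$ uniformly. No real value of $u$
exceeds $x_0$. Hence $u(\HH)$ stays away from $[1,\infty)$, and
$U=\chi(U)\subset\tau u(\HH)$.
\end{proof}

\subsection{Main estimate.}

Put $\phi=b^{-1}\log|H|$.

\begin{prop}\label{compare}
$|\phi-L|\leq C$ on $U$, and hence almost everywhere on $\Omega$.
\end{prop}
\begin{proof}
On $Q_n\cap U$ we have $|\phi-n|\leq1$, so there the claim follows from
Lemma~\ref{Q}. The rest of $U$ lies in the image under $\psi_+$ of the strip
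$\pi\leq\Im w\leq(\ell-1)\pi$. By (\ref{rel}), $x_+\notin U$, so
$\Phi=(\phi-L)\circ\psi_+$ is harmonic on this strip. The boundary lines are
mapped to $v(I_-)$ and $u(I_-)$, so $|\Phi|\leq C$ on them.

Fix $\ell$. As $\Re w\to-\infty$ or $+\infty$ in the strip, $\psi_+(w)$ tends
exponentially fast to $x_0$ or $x_+$, since $g\psi_+(w)=\psi_+(w+2b)$. By
Lemma~\ref{abel}, $\Phi(w+2b)-\Phi(w)$ decays exponentially. Hence $\Phi$ is
bounded, and the maximum principle gives $|\Phi|\leq C$.
\end{proof}

\section{The induced map}

\subsection{Branches of $T$.}

Let $A^+=U\setminus\tau^{-1}U$, which is $A\cap\HH$ up to a null set. The set
$U$ is bounded, contains a half-disk about $0$, and satisfies
$\tau^{-1}U=u(U)\subset U$. So the sets $\tau^nA^+$ partition $\HH$, and those
with $n\leq0$ partition $U$. It follows that, up to a null set, $A^+$ is the
disjoint union of the sets $h(A^+)$, where $h$ runs over the \emph{branches}
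\[ \BB=\{u_k\tau^n,\ v_k\tau^n:\ 0\leq k<\ell/2,\ n\in\ZZ\}
\setminus\{u\tau^n:n\leq0\}. \]
Up to complex conjugation these are the inverse branches of $T$. Write
$h^*f=|h'|^2\,f\circ h$. On functions symmetric about $\RR$, the
Perron--Frobenius operator of $T$ is then
\[ \PP f=\sum_{h\in\BB}h^*f . \]
By (\ref{rel}), the branches with $k=0$ are exactly
\begin{equation}\label{list}
v\tau^n\quad(n\leq-1),\qquad \chi^mv,\quad\chi^mv\tau\quad(m\geq0).
\end{equation}

\begin{lem}\label{extend}
Every branch extends across $I_-$ and across each $I_j$. Every composition of
branches extends across each of $I_-$, $I_0$, $I_1$.
\end{lem}
\begin{proof}
By (R), it suffices to examine $u$ and $v$ on the intervals $I_m$. The map $u$
extends across $I_m$ for $m\leq2$, and
\[ u:I_m\ext I_-\ (m=1,2),\quad v:I_m\ext I_0\ (m\leq-1),\quad
v:I_m\ext I_1\ (m=0,1). \]
Since $\chi:I_-\ext\HH$, induction with (\ref{rel}) gives $v:I_m\ext\HH$ for
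$m\geq2$ and $u:I_m\ext\HH$ for $m\geq3$. This proves the first claim. As
$u\tau^n$ is a branch only for $n\geq1$, every branch maps each of
$\CC_{I_-},\CC_{I_0},\CC_{I_1}$ into one of these three domains. The second
claim follows.
\end{proof}

\subsection{Two exceptional branches.}

The \emph{post-singular} branch is $p=v\tau^{-1}$, and the \emph{parabolic}
branch is $q=u\tau=\tau^{-1}\chi\tau$. Put $Z=\tau A^+=\tau U\setminus U$, so
that $\tau q^jA^+=\chi^jZ\subset Z$.

\begin{lem}\label{away}
For each $j\geq1$, the set $A^+\setminus p^jA^+$ stays away from
$\{0\}\cup\tau^{\ZZ}$, and $A^+\setminus q^jA^+$ stays away from
$[0,\tau^{-1}]$.
\end{lem}
\begin{proof}
The set $A^+\supset v(\HH)$ contains a half-disk of fixed radius about $1$. So
does $p^jA^+$, since $p$ fixes $1$ and is conformal there. The sets $\tau^{-1}U$
and $\tau^nA^+$, $n\neq0$, are disjoint from $A^+$ and contain such half-disks
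about $0$ and $\tau^n$. This gives the first claim.

A point $z\in Z$ close enough to $[0,1]$ equals $\chi^jz'$, where $z'\in\HH$ is
$G^jz$ or its conjugate. Then $z'$ is close to $[0,1]$, so $z'\in\tau U$. Also
$z'\notin U$, because $\chi(U)=U$. Hence $z\in\chi^jZ$.
\end{proof}

\begin{lem}\label{Z}
The sets $Z_n=\chi^n(Z\setminus\chi Z)$, $n\geq0$, cover $Z\setminus\{x_+\}$.
Moreover $|Z_n|\leq C(1+n)^{-3}$, and $|L-n|\leq C$ on $Z_n$.
\end{lem}
\begin{proof}
The map $g$ sends $Y=\overline\HH\setminus([0,1]\cup[\tau^2,\infty))$ into
$\HH$. By Lemmas~\ref{Q} and~\ref{away}, $Z_0$ stays away from
$[0,1]\cup[\tau^2,\infty)$. So $Z_0\cup Z_1$ stays away from $x_0$, and
$Z_2\cup Z_3$ from $\RR$. Proposition~\ref{orbits} gives the estimates.

Suppose that $z=\chi^jz_j$ with $z_j\in Z$ for every $j$. Since
$[0,1]\setminus\{x_0\}\subset\Omega$, we have
$\overline Z\subset Y\cup\{x_0\}$. If $z_j\not\to x_0$, then infinitely many
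$g(z_j)$ lie in a compact subset of $\HH$, and so $z=x_+$.

Otherwise $x_0\notin\Omega$, so $\ell=\infty$, and $(z_{2j})$ is an orbit of
$G^2$ tending to $x_0$. By the Leau--Fatou theorem \cite[\S10]{M}, it defines a
point in one of the two attracting \'Ecalle cylinders. By (\ref{conj}), the
maps $\psi_\pm$ embed $\CC/2b\ZZ$ holomorphically in these cylinders, and such
an embedding is onto. So $z_{2j}\in\Omega$ for large $j$, which contradicts
$z_{2j}\in Z$.
\end{proof}

\subsection{Uniform tightness.}

\begin{defi}
For a domain $W\neq\CC$, let $\KK(W)$ consist of all locally uniform limits of
finite sums $\sum|h_j'|^2$, where the $h_j$ are univalent on $W$. Let $\KK$
consist of the functions on $\HH$ that continue to an element of $\KK(\CC_I)$
for each $I=I_-,I_0,I_1$.
\end{defi}

If $h:W'\to W$ is a conformal or anticonformal injection, then
$h^*\KK(W)\subset\KK(W')$.

\begin{lem}\label{koebe}
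A non-zero $f\in\KK(W)$ is positive, and
$|\nabla\log f(z)|\leq8/\dist(z,\partial W)$. Moreover $f(z)=F(z,\bar z)$ for a
unique holomorphic $F$, and $|F(z,\bar w)|^2\leq f(z)f(w)$ for $z,w\in W$.
A sequence in $\KK(W)$ that is bounded at one point has a subsequence along
which the functions $F$ converge locally uniformly.
\end{lem}
\begin{proof}
For finite sums, use Koebe's bound $|h''/h'|\leq4/\dist(z,\partial W)$, and
apply the Cauchy--Schwarz inequality to
$F(z,\bar w)=\sum h_j'(z)\overline{h_j'(w)}$. The Taylor series of $f$
determines $F$. The rest is Montel's theorem.
\end{proof}

In particular, a series in $\KK(W)$ that converges at one point converges
locally uniformly, so such series can be continued term by term.

Let $f_N=\PP^N1$. Then $\int_{A^+}f_N=|A^+|\leq C$, and $A^+$ contains a disk of
fixed size. By Lemmas~\ref{extend} and~\ref{koebe}, $f_N\in\KK$ and
$f_N(i)\leq C$.

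\begin{prop}\label{tight}
The functions $f_N1_{A^+}$, for all $N$ and $\ell$, are uniformly integrable.
\end{prop}
\begin{proof}
By Lemmas~\ref{Q} and~\ref{away}, the set $A^+\setminus(p^jA^+\cup q^jA^+)$
stays away from $\RR\setminus(I_-\cup I_0\cup I_1)$. So $f_N\leq C_j$ on it.
Put $\nu_N(S)=\int_Sf_N$. It suffices to show that $\nu_N(t^jA^+)\leq C/j$ for
$t\in\{p,q\}$ and $N,j\geq1$.

The sets $ht^jA^+$ with $h\neq t$ are disjoint from $p^2A^+\cup q^2A^+$, and
their total area is at most $\nu_1(t^jA^+)$. Therefore
\[ \nu_{N+1}(t^jA^+)\leq\nu_N(t^{j+1}A^+)+C_2\,\nu_1(t^jA^+). \]
By iteration, it is enough to prove that $\nu_1(t^jA^+)\leq Cj^{-2}$ for large
$j$.

\emph{The parabolic branch.} The first claims of Lemmas~\ref{extend}
and~\ref{away} give $f_1\leq C$ on $A^+\setminus pA^+$. This set contains
$q^jA^+$, whose area is at most $Cj^{-2}$ by Lemma~\ref{Z}.

\emph{The post-singular branch.} From (\ref{rel}) we get $up=\tau^{-1}u$.
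Applying $H$ gives $p^jA^+\subset D(1,C\tau^{-j})$. By (R) and (\ref{list}),
all branches other than $\chi^mv\tau$ extend across $(\tau^{-1},\tau)$, since
$v:(\tau^{-1},\tau)\ext I_1$ and $\chi:I_1\ext I_-$. Their contribution to
$f_1$ is thus bounded near $1$, and they contribute at most $C\tau^{-2j}$ to
$\nu_1(p^jA^+)$.

The other branches contribute $\sum_m|\chi^mS_j|$, where
\[ S_j=v\tau p^jA^+=\tau u\bigl(\tau^{-j}u(A^+)\bigr)
\subset\tau\bigcup_{n\leq C-j}Q_n . \]
By Lemma~\ref{Q}, $|S_j|\leq Cj^{-2}$ and $S_j$ is close to $\tau x_0\in I_1$.
Near that point $\sum_m|(\chi^m)'|^2\leq C$, by Proposition~\ref{orbits},
because $g:I_1\ext\HH$.
\end{proof}

\section{Invariant densities}

\subsection{Existence and ergodicity.}\label{sexist}

By Lemma~\ref{koebe}, a subsequence of the averages $(f_1+\dots+f_N)/N$
converges to an element of $\KK$. By Proposition~\ref{tight} it also converges
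in $L^1(A^+)$, so the limit is fixed by $\PP$ and has integral $|A^+|$ over
$A^+$. After normalization we obtain
\begin{equation}\label{inv}
\rho\in\KK,\qquad \rho=\PP\rho,\qquad \int_{A^+}\rho=\tfrac12 .
\end{equation}
The equation holds on all of $\HH$ by analyticity. The functions $\rho_\ell$
are positive, uniformly bounded at $i$, and uniformly integrable on $A_\ell^+$.
Extend $\rho$ to the lower half-plane by symmetry, and let $\mu$ be the
resulting $T$-invariant probability measure on $A$.

\begin{lem}\label{erg}
The measure $\mu$ is ergodic. Hence it is the only absolutely continuous
$T$-invariant probability measure.
\end{lem}
\begin{proof}
Let $\varphi$ be smooth, with compact support in $\CC\setminus\RR$. Put
$\varphi_N=\sum_h(h^*\rho/\rho)\,\varphi\circ h$, where on each half-plane $h$
runs over the holomorphic inverse branches of $T^N$. The weights sum to $1$, and
their logarithmic gradients are at most $16/|\Im z|$. Each $h$ contracts the
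hyperbolic metric. So the $\varphi_N$ are bounded and equicontinuous on
$\CC\setminus\RR$.

By the mean ergodic theorem, their averages converge in $L^2(\mu)$ to the
projection $\tilde\varphi$ of $\varphi$ onto the $T$-invariant functions. Thus
$\tilde\varphi$ has a version that is continuous on $\CC\setminus\RR$. Recall
that $v\tau^{-n}z\to x_0$ and $v(\tau^2x_0)\in\HH$. For almost every
$z\in A^+$,
\[ \tilde\varphi(z)=\tilde\varphi(v\tau^2v\tau^{-n}z)\longrightarrow
\tilde\varphi\bigl(v(\tau^2x_0)\bigr). \]
So $\tilde\varphi$ is constant on $A^+$, and likewise on its mirror image. The
inverse branch $\bar q$ shows that the two constants agree. Such functions
$\varphi$ are dense in $L^2(\mu)$, which proves ergodicity. Uniqueness follows
because $\rho>0$.
\end{proof}

\subsection{The density at real points.}

Call a function on $\HH$ \emph{even across} $I$ if its real-analytic
continuation to $\CC_I$ is invariant under $z\mapsto\bar z$. The density of
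$\mu$ is analytic at a point of $A\cap I$ exactly when $\rho$ is even across
$I$.

Put $\sigma=(\tau^{-1})^*\rho$. Shifting $n$ in the sum $\PP\rho$ gives
\begin{equation}\label{three}
\sigma=\rho+u^*\rho=\rho+\chi^*\sigma .
\end{equation}

\begin{prop}\label{even}
The function $\rho$ is even across $I_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{Z}, $\int_Z(\chi^N)^*\sigma=\mu(q^NA^+)\to0$. So iterating
(\ref{three}) gives $\sigma=\sum_{m\geq0}(\chi^m)^*\rho$. With (\ref{list}),
equation (\ref{inv}) becomes
\[ \rho=\beta+\sum_{h\in\mathcal F}h^*\rho,\qquad
\mathcal F=\{v\tau^n:n\leq-1\}\cup\{\tau^{-1}v,\ \tau^{-1}v\tau\}, \]
where $\beta$ is the contribution of the inner branches. By (R), $\beta$ is even
across $I_0$.

Continue all functions across $I_0$, and let $\delta(z)=\rho(z)-\rho(\bar z)$.
The maps in $\mathcal F$ are real, so $\delta=\sum_{\mathcal F}h^*\delta$. They
send $I_0$ onto disjoint subintervals of $I_0\setminus\{x_0\}$. Let $\Delta$ be
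the disk with diameter $I_0$. It is a hyperbolic neighborhood of $I_0$ in
$\CC_{I_0}$, so by Schwarz's lemma $h(\Delta)$ lies in the disk with diameter
$h(I_0)$. These disks are disjoint and omit an open subset of $\Delta$, while
\[ \int_\Delta|\delta|\leq\sum_{h\in\mathcal F}\int_{h(\Delta)}|\delta| . \]
If $\delta\in L^1(\Delta)$, then $\delta$ vanishes on that open set, and hence
everywhere.

It remains to check integrability at the two ends of $I_0$. If
$f\in\KK(\CC_I)$ and $z$ lies in the disk with diameter $I$ (the left
half-plane if $I=I_-$), then $f(\bar z)\leq Cf(z)$. To see this, apply
Lemma~\ref{koebe} along a circle about the nearest endpoint of $I$. So only
upper half-disks need to be considered.

Near $1$ the function $\rho$ is integrable, because $A^+$ contains a half-disk
there. Near $\tau^{-1}$ we use $\kappa=\sum_{n\leq0}(u\tau^n)^*\rho$. Since
$\rho$ is bounded near $x_0$, Lemma~\ref{Q} bounds the integral of $\kappa$ over
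a small half-disk about $0$ by $C\sum n^{-2}$. In particular
$\kappa\in\KK(\CC_{I_-})$. By (\ref{three}),
\[ \rho=\tau^*\rho-q^*\kappa+q^*(\rho+\kappa). \]
Here $q$ is real on $I_0$, maps $\Delta$ into the left half-plane, and sends
$\tau^{-1}$ to $0$. So the first two terms are integrable in $\Delta$ near
$\tau^{-1}$. The third term does not contribute to $\delta$, because
$\rho+\kappa$ is even across $I_-$ by (R).
\end{proof}

The next statement is not needed for the theorems. It justifies the second
correction.

\begin{prop}\label{sharp}
The density of $\mu$ is not real-analytic at any point of $A\setminus V$.
\end{prop}
\begin{proof}
We have $A\setminus V\subset I_-\cup\{1\}\cup I_1$, and analyticity is an open
condition. So it suffices to show that $\rho$ is even across neither $I_-$ nor
$I_1$. By Proposition~\ref{even}, $\sigma$ is even across $I_1$. Since
$u(I_1)\subset I_-$, identity (\ref{three}) shows that evenness of $\rho$ across
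$I_1$ implies evenness across $I_-$.

If $\rho$ were even across $I_-$, then $u^*\rho=\sigma-\rho$ would be too. By
(R), this means $u^*\rho=h^*\rho$ on $\HH$, where $h=u_1$, or $h=v$ when
$\ell=2$. The right side is bounded near $1$, since $h(1)\in\HH\cup I_1$. The
left side is not, since $u(1)=0$ and (\ref{three}) gives
$\rho(\tau^{-n}i)\geq\tau^{2n}\rho(i)$.
\end{proof}

\subsection{Convergence of the densities.}\label{sconv}

\begin{lem}\label{annuli}
$|A_\ell\,\triangle\,A_\infty|\to0$.
\end{lem}
\begin{proof}
By ergodicity, almost every point of $A_\infty^+$ lies in $h_1\cdots h_Nv(\HH)$
for some branches $h_1,\dots,h_N$. The corresponding maps for finite $\ell$ send
$\HH$ into $A_\ell^+$ and converge locally uniformly. By Hurwitz's theorem the
point lies in $A_\ell^+$ for large $\ell$. So
$|A_\infty\setminus A_\ell|\to0$.

Since $A_\ell$ is a fundamental domain,
$\int_{A_\ell}|z|^{-2}=2\pi\log\tau_\ell$, and this tends to
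$\int_{A_\infty}|z|^{-2}$. The sets are uniformly bounded, so
$|A_\ell\setminus A_\infty|\to0$ as well.
\end{proof}

By Proposition~\ref{even}, the symmetric function $\rho_\ell$ belongs to
$\KK(V_\ell)$. By Lemma~\ref{koebe}, every sequence $\ell\to\infty$ has a
subsequence along which $F_\ell$ converges locally uniformly on
$V_\infty\times V_\infty$. Let $f$ be the corresponding limit of $\rho_\ell$.
Uniform integrability and Lemma~\ref{annuli} give
$\rho_\ell1_{A_\ell}\to f1_{A_\infty}$ in $L^1$, so $\int_{A_\infty}f=1$.

Fatou's lemma applied to (\ref{inv}) gives $\PP_\infty f\leq f$. Equality holds
because $\PP_\infty$ preserves the integral over $A_\infty^+$. By
Lemma~\ref{erg}, $f=\rho_\infty$. So the whole sequence converges, both in
$L^1$ and analytically.

\subsection{The drift integral.}\label{sdrift}

We have $b\,\hat m\circ H=\log|T|-\log|H|$, and $\log|z|$ is uniformly bounded
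on $A$. By invariance of $\mu$,
\[ \vartheta(\ell)=-\frac1b\int\log\frac{|H(z)|}{|z|}\,d\mu
=-\int\phi\,d\mu+\frac1b\int\log|z|\,d\mu . \]
Fix a small $r>0$, put $B=D(x_{0,\ell},r)$, and let $\ell$ be finite and so
large that $2|\xi|<r$.

\paragraph{Outside the disk.}
By Proposition~\ref{compare} and (\ref{Lbound}), $|\phi|\leq Cr^{-2}$ on
$A\setminus B$. Also $\phi_\ell\to\phi_\infty$ pointwise on $\Omega_\infty$, and
the densities converge in $L^1$. So the contribution of $A\setminus B$ to
$\vartheta(\ell)$ tends to
\[ \Theta(r)=-\frac1{\log\tau_\infty}
\int_{A_\infty\setminus D(x_{0,\infty},r)}
\log\frac{|H_\infty(z)|}{|z|}\,d\mu_\infty . \]

\paragraph{Inside the disk.}
On $B$ the functions $\rho$ are uniformly bounded and uniformly Lipschitz. Since
$B\subset\tau\Omega$, the set $(B\cap\HH)\setminus A^+$ lies in $u(\HH)\cup Z$.
Lemmas~\ref{Q} and~\ref{Z} therefore give
\[ \int_{B\setminus A}|L|^{3/2}\leq C\sum_{n\geq1}n^{3/2}n^{-3}\leq C . \]
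By H\"older's inequality and Proposition~\ref{compare},
\[ \int_B\phi\,d\mu=\int_BL\rho+O(r^{2/3}). \]
From (\ref{Lbound}) we get $\int_B|\zeta L|\leq Cr$, so
$\int_BL\rho=\rho(x_0)\int_BL+O(r)$.

The mean of $\log|1-\xi/\zeta|$ over the circle $|\zeta|=t$ is
$\log^+(|\xi|/t)$. Hence
\[ \int_B\log|1-\xi/\zeta|=\int_0^{|\xi|}2\pi t\log\frac{|\xi|}t\,dt
=\frac{\pi|\xi|^2}2, \]
and the same holds with $\bar\xi$. By (\ref{Lform}),
\[ \int_B\phi\,d\mu=\pi c|\xi|^2\rho(x_0)+O(r^{2/3}). \]
The term $\log|z|$ contributes $O(r^2)$. Since $c|\xi|^2\to-1/a$, we conclude
that
\begin{equation}\label{final}
\limsup_{\ell\to\infty}\Bigl|\vartheta(\ell)-\Theta(r)
-\frac\pi a\rho_\infty(x_{0,\infty})\Bigr|\leq Cr^{2/3}.
\end{equation}

\paragraph{Comment.}
In \cite{LS} the integral over the disk is evaluated by Stokes' formula applied
to $\log H_\ell$. For finite $\ell$ this function jumps by $\pm i\pi\ell$ across
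an arc joining $x_-$ to $x_+$ through $x_0$. The jump has to be integrated
against $\rho(x_0)\bar\zeta\,d\zeta$, and it contributes a quantity of order
$\ell|\xi|^2\asymp1$. That contribution is omitted there.

\subsection{Proofs of the main theorems.}

\paragraph{Proof of Theorem~\ref{m1}.}
The map $\hat T$ commutes with $\tau$. For $S\subset A$, the set
$\hat T^{-1}S$ is the disjoint union of the sets
$\tau^n\{z\in A:\tau^nH(z)\in S\}$, $n\in\ZZ$. So for any absolutely continuous
measure $\nu$ on $A$ we have $\hat\nu(\hat T^{-1}S)=\nu(T^{-1}S)$. Thus
$\hat\nu$ is $\hat T$-invariant if and only if $\nu$ is $T$-invariant.
Existence, ergodicity and uniqueness now follow from Section~\ref{sexist}. The
claims about the density follow from Proposition~\ref{even} and
Lemma~\ref{koebe}.\qed

\paragraph{Proof of Theorem~\ref{m2}.}
Part (1) was proved in Section~\ref{sconv}. By (\ref{final}), the upper and
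lower limits of $\vartheta(\ell)$ are finite and differ by at most $2Cr^{2/3}$,
for every small $r$. So $\vartheta(\ell)$ converges. Letting $r\to0$ in
(\ref{final}) shows that $\Theta(r)$ converges too, and gives
(\ref{drift}).\qed

\begin{thebibliography}{99}

\bibitem{BKNS} Bruin, H., Keller, G., Nowicki, T. \& van Strien, S.:
\emph{Wild Cantor attractors exist}, Ann. of Math. \textbf{143} (1996),
97--130.

\bibitem{BE} Buff, X. \& Epstein, A.: \emph{A parabolic
Pommerenke--Levin--Yoccoz inequality}, Fund. Math. \textbf{172} (2002),
249--289.

\bibitem{DS} Dudko, A. \& Sutherland, S.: \emph{On the Lebesgue measure of the
Feigenbaum Julia set}, Invent. Math. \textbf{221} (2020), 167--202.

\bibitem{EW} Eckmann, J.-P. \& Wittwer, P.: \emph{Computer Methods and Borel
Summability Applied to Feigenbaum's Equation}, Lecture Notes in Physics
\textbf{227}, Springer, 1985.

\bibitem{E} Epstein, H.: \emph{Fixed points of the period-doubling operator},
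lecture notes, Lausanne, 1992.

\bibitem{EL} Epstein, H. \& Lascoux, J.: \emph{Analyticity properties of the
Feigenbaum function}, Comm. Math. Phys. \textbf{81} (1981), 437--453.

\bibitem{L} Levin, G.: \emph{A Markov partition for the Feigenbaum dynamics},
arXiv:math/0210306.

\bibitem{LS1} Levin, G. \& \Sw, G.: \emph{Dynamics and universality of unimodal
mappings with infinite criticality}, Comm. Math. Phys. \textbf{258} (2005),
103--133.

\bibitem{LS2} Levin, G. \& \Sw, G.: \emph{Hausdorff dimension of Julia sets of
Feigenbaum polynomials with high criticality}, Comm. Math. Phys. \textbf{258}
(2005), 135--148.

\bibitem{LS3} Levin, G. \& \Sw, G.: \emph{Measure of the Julia set of the
Feigenbaum map with infinite criticality}, Ergodic Theory Dynam. Systems
\textbf{30} (2010), 855--875.

\bibitem{LS4} Levin, G. \& \Sw, G.: \emph{Limit drift}, Ergodic Theory Dynam.
Systems \textbf{37} (2017), 2643--2670.

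\bibitem{LS} Levin, G. \& \Sw, G.: \emph{Limit drift for complex Feigenbaum
mappings}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2428--2479.
Statements are quoted from arXiv:1801.05303.

\bibitem{McM} McMullen, C.: \emph{Renormalization and 3-Manifolds which Fiber
over the Circle}, Ann. of Math. Studies \textbf{142}, Princeton, 1996.

\bibitem{M} Milnor, J.: \emph{Dynamics in One Complex Variable}, 3rd ed., Ann.
of Math. Studies \textbf{160}, Princeton, 2006.

\bibitem{PZ} Petersen, C. L. \& Zakeri, S.: \emph{Buff forms and invariant
curves of near-parabolic maps}, arXiv:2412.17125.

\end{thebibliography}

\end{document}
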